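\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Short proofs of linear and nonlinear instability\\
in two-dimensional inertial magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Choi recently proved that, in two-dimensional inertial MHD, a family of aligned sinusoidal equilibria is linearly unstable and a family of purely magnetic equilibria is nonlinearly unstable. We give short, self-contained proofs of both theorems. For the first, we eliminate the magnetic unknown and apply the intermediate value theorem to a finite determinant. This replaces the matrix continued fraction and covers a larger range of parameters. For the second, the linearized operator is skew-adjoint up to a smoothing term, so one energy estimate and Duhamel's formula close a direct bootstrap. No approximate solutions or pseudodifferential calculus are needed. The description of the unstable and essential spectra follows from the same observations.
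\end{abstract}

\section{Introduction}

On $\T^2=(\R/2\pi\Z)^2$, with coordinates $(x,y)$, consider the inertial MHD system
\begin{equation}\label{eq:mhd}
\partial_t\omega+\{\psi,\omega\}+\{\Phi,F\}=0,\qquad
\partial_tF+\{\psi,F\}=0,\qquad
\Delta\psi=\omega,\qquad (1-\Delta)\Phi=F.
\end{equation}
Here $\{f,g\}=\nabla^\perp f\cdot\nabla g$ and $\nabla^\perp=(-\partial_y,\partial_x)$. Throughout, $k$ is a positive integer and
\[
\kappa=1+k^2,\qquad A=I-\kappa(1-\Delta)^{-1}.
\]
On an eigenfunction of $-\Delta$ with eigenvalue $d$, the operator $A$ is multiplication by $(d-k^2)/(d+1)$.

\subsection{The theorems}

The first theorem concerns equilibria with aligned velocity and magnetic fields.

\begin{theorem}\label{thm:aligned}
Let $1\le n<k$ be integers, and let $a\in\R$ satisfy $a^2(1+k^2)<1+n^2$. Then the linearization of \eqref{eq:mhd} at $\psi_*=\sin kx$, $\Phi_*=a\sin kx$ has a positive real eigenvalue, with a nonzero smooth eigenfunction in the transverse mode $e^{iny}$.
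\end{theorem}

The case $n=1$ is Choi's theorem \cite[Theorem 2.1]{Choi}.

The other two theorems concern the purely magnetic equilibrium $\psi_*=0$, $\Phi_*=\sin kx$. Let $L$ be the linearized operator there. It acts on perturbations $(\omega,F)$ in
\[
X^s=H^{s-1}_0(\T^2)\times H^s(\T^2),
\]
where the subscript $0$ means zero mean. Let $X^s_\sym$ consist of the pairs that are $2\pi/k$-periodic in $x$ and have $\omega$ odd and $F$ even under each of the reflections $x\mapsto\pi/k-x$ and $y\mapsto-y$. The spaces are complex in spectral statements and real in nonlinear ones.

\begin{theorem}\label{thm:nonlinear}
Let $k\ge2$ and $s\ge3$ be integers. On $X^s_\sym$, the operator $L$ has a largest positive eigenvalue $\Lambda$, and the corresponding eigenfunctions are smooth. Let $U_*$ be any real one with $\norm{U_*}_{X^s}=1$. There is $\delta>0$ with the following property. For every $0<\epsilon<\delta$, the nonlinear perturbation equation has a unique solution $U^\epsilon\in C([0,T_\epsilon];X^s_\sym)$ with $U^\epsilon(0)=\epsilon U_*$, where $T_\epsilon=\Lambda^{-1}\log(\delta/\epsilon)$, and
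\[
\sup_{0\le t\le T_\epsilon}\norm{U^\epsilon(t)}_{X^s}\le\frac{3\delta}{2},
\qquad
\norm{U^\epsilon(T_\epsilon)}_{X^s}\ge\frac\delta2 .
\]
\end{theorem}

For $s\ge4$ this is \cite[Theorem 4.2]{Choi}. The next result collects Choi's description of the unstable and essential spectra, from Theorems 3.3 and 3.11 and Proposition 3.5 of \cite{Choi}. We do not need it for Theorem~\ref{thm:nonlinear}, but it takes little extra work.

\begin{theorem}\label{thm:spectrum}
Let $k\ge1$ and let $s\ge0$ be real. On $X^s$ and on $X^s_\sym$, the spectrum of $L$ in $\{\re z>0\}$ consists of finitely many real semisimple eigenvalues with smooth eigenfunctions. They are the square roots of the positive eigenvalues of the self-adjoint operator $\cH$ in \eqref{eq:H}. Counted with multiplicity, they are distributed as follows.
\begin{itemize}
\item On $X^s$, each mode $e^{iny}$ with $n\ne0$ carries $\#\{m\in\Z:m^2+n^2<k^2\}$ of them, and $n=0$ carries none.
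\item On $X^s_\sym$, there is one for each transverse frequency $1\le n<k$, and there are no others.
\end{itemize}
The Fredholm essential spectrum of $L$ on $X^s$ is $i[-k\sqrt\kappa,k\sqrt\kappa]$.
\end{theorem}

We do not revisit the continued-fraction formula and the numerical bounds for the individual growth rates in \cite{Choi}. Neither instability theorem uses them.

\subsection{Previous proofs and what is new}

To our knowledge, the proofs in \cite{Choi} are the only previous ones. The related papers \cite{CH,BCGH} treat a different inertial system.

\paragraph{Aligned equilibria.}
Following Meshalkin and Sinai \cite{MS}, Choi studies a recurrence for Fourier coefficients, here with $2\times2$ matrix coefficients. His proof requires a positivity lemma, an exponential dichotomy, a convergent matrix continued fraction, a transversality argument, and separate contraction estimates for small and large growth rates.

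We observe that the equation for $F$ can be solved by division. This leaves one scalar equation, which is diagonal in the Fourier basis when the growth rate is $0$ or $\infty$. The whole proof (Section~\ref{sec:aligned}) takes about a page. It also gives more. With $n=k-1$ we obtain instability for
\[
a^2<\frac{1+(k-1)^2}{1+k^2}\qquad\text{in place of}\qquad a^2<\frac{2}{1+k^2}.
\]
In particular, every $|a|<1$ is covered once $k$ is large.

The idea of inverting the transport operator and comparing the two ends of the positive real axis comes from Lin's work on the Euler equations \cite{Lin03,Lin04}. See \cite{LV,CCDV} for related determinant criteria. The phases $i^j$ and the sign pattern used below also appear in Choi's recurrence.

\paragraph{Magnetic equilibria.}
Choi obtains semigroup bounds from a blockwise spectral analysis, uniform resolvent estimates, pseudodifferential Fredholm theory and a Riesz projection. He then proves local well-posedness, and overcomes the loss of a derivative with Grenier's approximate solutions of high order \cite{Grenier}.

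We replace these steps by two observations. The linearized velocity solves $u''=\cH u$ with $\cH$ bounded and self-adjoint. Also, in a suitably weighted norm,
\[
\re\ip{LU}{U}_s\le C\norm U_{s-1}\norm U_s .
\]
This inequality carries the sharp growth bound from $L^2$ to all Sobolev norms. It also recovers the derivative lost in the nonlinear term. Existence up to time $T_\epsilon$ comes from the same bootstrap.

The self-adjoint form is the energy principle of plasma physics, used for this model by Hirota et al.\ \cite{Hirota}. Deriving growth bounds from such a form follows Hwang and Guo \cite{HG}. Controlling a high norm by a low one is the bootstrap method of Guo and Strauss \cite{GS}; see also \cite{BGS,GHS}. The counting argument in Lemma~\ref{lem:H} is that of \cite[Lemma 3.2]{Choi}, and we include its proof.

No result from these papers is assumed. We use only textbook facts: the Sobolev and Rellich embeddings, the Picard and Arzel\`a--Ascoli theorems, Gronwall's inequality, and the basic theory of compact operators.

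\section{Aligned equilibria: proof of Theorem \ref{thm:aligned}}\label{sec:aligned}

\paragraph{Step 1: a scalar equation.}
Since $\omega_*=-k^2\psi_*$, $\Phi_*=a\psi_*$ and $F_*=a\kappa\psi_*$, the linearized system is
\[
\partial_t\omega+\{\psi_*,\ \omega+k^2\psi+aAF\}=0,\qquad
\partial_tF+\{\psi_*,\ F-a\kappa\psi\}=0 .
\]
We seek a solution $e^{\lambda t+iny}(\psi(x),F(x))$ with $\lambda>0$. On this mode, $-\Delta$ acts as $D=n^2-\partial_x^2$, and $\{\psi_*,\cdot\}$ is multiplication by $ib$, where $b(x)=nk\cos kx$. Put
\[
w_\lambda=\frac{ib}{\lambda+ib}.
\]
After division by $\lambda+ib$, the two equations read $D\psi=w_\lambda(k^2\psi+aAF)$ and $F=a\kappa w_\lambda\psi$. So it suffices to find $\lambda\in(0,\infty)$ and a smooth $\psi\neq0$ with
\begin{equation}\label{eq:scalar}
D\psi=W_\lambda\psi,\qquad\text{where}\quad W_\lambda=k^2w_\lambda+a^2\kappa\,w_\lambda Aw_\lambda .
\end{equation}
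Set $w_0=1$ and $w_\infty=0$. Then $|w_\lambda|\le1$, and $w_\lambda(x)$ is continuous in $\lambda\in[0,\infty]$ whenever $b(x)\ne0$, hence for almost every $x$. The operators $W_\lambda$ are therefore uniformly bounded on $L^2(\T)$. By dominated convergence, they are strongly continuous in $\lambda\in[0,\infty]$.

\paragraph{Step 2: a sign change.}
Let $E$ be the closed \emph{real} subspace of $L^2(\T;\mathbb C)$ formed by the even functions with $f(x+\pi/k)=\overline{f(x)}$. It has the orthogonal basis
\[
e_j=i^j\cos(jkx)\quad(j\ge0),\qquad De_j=d_je_j,\qquad d_j=n^2+j^2k^2 .
\]
The operator $A$ preserves $E$. So does multiplication by $w_\lambda$, because $b$ is even and $b(x+\pi/k)=-b(x)$. Hence $W_\lambda$ preserves $E$. At the two endpoints,
\begin{equation}\label{eq:ends}
(D-W_\infty)e_j=d_je_j,\qquad
(D-W_0)e_j=(d_j-k^2)\Bigl(1-\frac{a^2\kappa}{1+d_j}\Bigr)e_j .
\end{equation}
We have $d_0<k^2<d_1$ and $a^2\kappa<1+d_0$. So all the eigenvalues in \eqref{eq:ends} are positive, except that of $D-W_0$ on $e_0$, which is negative.

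Let $P_N$ be the orthogonal projection of $E$ onto $E_N=\operatorname{span}_\R\{e_0,\dots,e_N\}$. The determinant of $D-P_NW_\lambda$ on $E_N$ is a real continuous function of $\lambda\in[0,\infty]$. It is negative at $0$ and positive at $\infty$. Hence there are $\lambda_N\in(0,\infty)$ and $\psi_N\in E_N$ with
\[
D\psi_N=P_NW_{\lambda_N}\psi_N,\qquad\norm{\psi_N}_{L^2}=1 .
\]

\paragraph{Step 3: the limit.}
The right side is bounded in $L^2$, so $\psi_N$ is bounded in $H^2(\T)$. Along a subsequence, $\lambda_N\to\lambda\in[0,\infty]$ and $\psi_N\to\psi$ in $L^2$, where $\psi\in E$ and $\norm\psi_{L^2}=1$. By Step 1, $P_NW_{\lambda_N}\psi_N\to W_\lambda\psi$ in $L^2$. Thus $D\psi=W_\lambda\psi$.

None of the eigenvalues in \eqref{eq:ends} vanishes, so $\lambda$ is neither $0$ nor $\infty$. Then $w_\lambda$ is smooth, and \eqref{eq:scalar} shows that $\psi\in H^r$ implies $\psi\in H^{r+2}$. Hence $\psi$ is smooth, and $(\omega,F)=e^{iny}(-D\psi,\,a\kappa w_\lambda\psi)$ is the required eigenfunction. \qed

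\section{The magnetic equilibrium: linear estimates}\label{sec:linear}

From now on $\psi_*=0$, $\Phi_*=\sin kx$ and $F_*=\kappa\Phi_*$. We use the velocity $u=\nabla^\perp\psi$ in place of $\omega=\curl u$. Then $X^s$ becomes the space of pairs $U=(u,F)\in H^s\times H^s$ with $u$ divergence free and of zero mean. With $J=(1-\Delta)^{1/2}$, we give it the equivalent Hilbert norm
\[
\norm U_s^2=\kappa\norm{J^su}_{L^2}^2+\norm{J^sF}_{L^2}^2 .
\]
Let $\PP$ be the $L^2$-orthogonal projection onto divergence-free fields of zero mean. Since $\curl(F\nabla\Phi)=-\{\Phi,F\}$, system \eqref{eq:mhd} is equivalent to
\[
\partial_tu=\PP(F\nabla\Phi-u\cdot\nabla u),\qquad\partial_tF=-u\cdot\nabla F .
\]
Define the bounded operator $G$ and its $L^2$ adjoint by
\[
Gu=u\cdot\nabla\Phi_*,\qquad G^*f=\PP(f\nabla\Phi_*).
\]
The linearized force $F\nabla\Phi_*+\kappa\Phi_*\nabla\Phi$ differs from $(AF)\nabla\Phi_*$ by the gradient of $\kappa\Phi_*\Phi$. So a perturbation $U=(u,F)$ of the equilibrium obeys
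\begin{equation}\label{eq:pert}
\partial_tU=LU+Q(U),\qquad
LU=\begin{pmatrix}G^*AF\\-\kappa Gu\end{pmatrix},\qquad
Q(U)=\begin{pmatrix}\PP(F\nabla J^{-2}F-u\cdot\nabla u)\\-u\cdot\nabla F\end{pmatrix}.
\end{equation}
The operator $L$ is bounded on every $X^s$. The translation and the two reflections defining $X^s_\sym$ are isometries that fix $\Phi_*$, and $X^s_\sym$ consists of the pairs (vector field, function) invariant under them. Hence all the operators above respect the symmetry.

Put
\begin{equation}\label{eq:H}
\cH=-\kappa\,G^*AG .
\end{equation}
This is a bounded self-adjoint operator on $L^2$ velocities. For $z\ne0$,
\begin{equation}\label{eq:eig}
LU=zU\quad\Longleftrightarrow\quad \cH u=z^2u\ \text{ and }\ F=-\kappa z^{-1}Gu .
\end{equation}
In the symmetry class, \emph{block $n$} ($n\ge0$) means the symmetric fields with $y$-frequencies $\pm n$. In the full space, it means the mode $e^{iny}$ ($n\in\Z$). In both cases the blocks form an orthogonal decomposition respected by $G$, $G^*$ and $A$.

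\begin{lemma}\label{lem:H}
In either setting, $\cH$ has an orthonormal basis of eigenvectors, and it vanishes on block $0$. On block $n\ne0$, the number of positive eigenvalues of $\cH$ equals the number of negative eigenvalues of $A$, with multiplicity. The corresponding eigenvectors are smooth.
\end{lemma}

\begin{proof}
For $u=\nabla^\perp\psi$ we have
\[
Gu=-k\cos(kx)\,\partial_y\psi,\qquad \curl G^*f=-k\cos(kx)\,\partial_yf .
\]
So $G=0$ on block $0$. On block $n\ne0$, the operator $\partial_y$ multiplies Sobolev norms by $|n|$, so $G$ gains a derivative. Hence $\cH$ is compact on that block, and its eigenvectors with nonzero eigenvalue are smooth. The spectral theorem, applied to each block, gives the basis.

The same formulas show that $G$ and $G^*$ are injective on block $n\ne0$. Thus $G$ is injective with dense range there. Since $\ip{\cH u}{u}=-\kappa\ip{AGu}{Gu}$, the number of positive eigenvalues of $\cH$ is the largest dimension of a subspace of $\operatorname{Ran}G$ on which $A$ is negative definite. Negative definiteness of a finite matrix $(\ip{Af_i}{f_j})$ persists under small changes of the $f_i$. By density, the restriction to $\operatorname{Ran}G$ can therefore be dropped.
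\end{proof}

The symmetric functions $F$ in block $n\ge1$ have the orthogonal basis $\cos\bigl(j(kx-\frac\pi2)\bigr)\cos ny$, $j\ge0$. On these, $A$ has the sign of $j^2k^2+n^2-k^2$, which is negative only when $j=0$ and $n<k$. So \emph{in the symmetry class, $\cH$ has exactly one positive eigenvalue for each $1\le n<k$, and no others.}

For $k\ge2$, write the largest of these as $\Lambda^2$ with $\Lambda>0$. Then $\cH\le\Lambda^2$ in the symmetry class. By \eqref{eq:eig}, $\Lambda$ is the largest positive eigenvalue of $L$ on every $X^s_\sym$, and its eigenfunctions are smooth. Real ones exist because $L$ is real. This proves the first assertion of Theorem~\ref{thm:nonlinear}.

\begin{lemma}\label{lem:skew}
For $s\ge0$ and $U\in X^s$, we have $\re\ip{LU}{U}_s\le C\norm U_{s-1}\norm U_s$.
\end{lemma}

\begin{proof}
The operator $S(u,F)=(G^*F,-\kappa Gu)$ is skew-adjoint on $X^0$; this is the reason for the weight $\kappa$ in the norm. The difference $(L-S)U=(-\kappa G^*J^{-2}F,0)$ gains two derivatives. Next, $J^s$ commutes with $\PP$. Its commutator with $\cos kx$ maps $H^{s-1}$ to $L^2$, because multiplication by $\cos kx$ shifts frequencies by $(\pm k,0)$, and such a shift changes $(1+|\xi|^2)^{s/2}$ by at most $C(1+|\xi|^2)^{(s-1)/2}$. Hence
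\begin{equation}\label{eq:comm}
\norm{J^sLU-SJ^sU}_0\le C\norm U_{s-1}.
\end{equation}
Now pair with $J^sU$ and use $\re\ip{SJ^sU}{J^sU}_0=0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $k\ge2$ and let $s\ge0$ be an integer. Then $\norm{e^{tL}V}_s\le Ce^{\Lambda t}\norm V_s$ for $V\in X^s_\sym$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $U=(u,F)=e^{tL}V$. Then $u''=\cH u$. Expanding in eigenvectors of $\cH\le\Lambda^2$ gives
\[
\norm{u(t)}_{L^2}\le\cosh(\Lambda t)\norm{u(0)}_{L^2}+\frac{\sinh(\Lambda t)}{\Lambda}\norm{u'(0)}_{L^2}\le Ce^{\Lambda t}\norm V_0 .
\]
Integrating $F'=-\kappa Gu$ completes the case $s=0$. By Lemma~\ref{lem:skew}, $\frac{d}{dt}\norm U_s\le C\norm U_{s-1}$. The general case follows by integration and induction on $s$.
\end{proof}

\section{Nonlinear instability: proof of Theorem \ref{thm:nonlinear}}

In this section all fields are real. We need the usual estimates for transport nonlinearities. For an integer $r\ge3$, the quadratic map $Q:X^r\to X^{r-1}$ is continuous, and for smooth $U$,
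\begin{equation}\label{eq:Q}
\norm{Q(U)}_{r-1}\le C\norm U_r^2,\qquad \ip{Q(U)}{U}_r\le C\norm U_r^3 .
\end{equation}
Indeed, $H^{r-1}$ and $H^r$ are algebras. This gives the continuity and the first bound, and it handles the term $F\nabla J^{-2}F$ in the second. For the transport terms, $\ip\cdot\cdot_r$ is a linear combination of the products $\ip{\partial^\alpha\cdot}{\partial^\alpha\cdot}_0$ with $|\alpha|\le r$. So we must bound $\int\partial^\alpha(u\cdot\nabla f)\,\partial^\alpha f$ for each component $f$ of $U$. The term $\int(u\cdot\nabla\partial^\alpha f)\,\partial^\alpha f$ vanishes. Every other term of $\partial^\alpha(u\cdot\nabla f)$ is a product of derivatives of $U$ of orders $p,q\ge1$ with $p+q\le r+1$. Its $L^2$ norm is at most $C\norm U_r^2$, by $H^2\subset L^\infty$ if $\min(p,q)=1$ and by $H^1\subset L^4$ otherwise.

\begin{proposition}\label{prop:boot}
Let $k\ge2$ and $s\ge3$ be integers. There are $\delta_0,C>0$ with the following property. Let $0\ne V\in X^{s+1}_\sym$, put $\theta(t)=e^{\Lambda t}\norm V_{s+1}$, and let $T>0$ satisfy $\theta(T)\le\delta_0$. Then \eqref{eq:pert} has a unique solution $U\in C([0,T];X^s_\sym)$ with $U(0)=V$. It lies in $C^1([0,T];X^{s-1})$, and
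\begin{equation}\label{eq:approx}
\norm{U(t)-e^{tL}V}_s\le C\theta(t)^2\qquad(0\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi_N$ be the Fourier truncation to $|\xi|\le N$. We first solve
\[
U'=LU+\Pi_NQ(\Pi_NU),\qquad U(0)=V .
\]
This is an ordinary differential equation in $X^{s+1}_\sym$ whose right side is Lipschitz on bounded sets. Its solution $U=U_N$ exists as long as $h(t)=\norm{U(t)}_{s+1}$ stays bounded. The truncated nonlinearity satisfies \eqref{eq:Q} with $r=s+1$, uniformly in $N$. Duhamel's formula with Lemma~\ref{lem:growth}, and the energy estimate with Lemma~\ref{lem:skew}, give respectively
\begin{align}
\norm{U(t)-e^{tL}V}_s&\le C\int_0^te^{\Lambda(t-\tau)}h(\tau)^2\,d\tau,\label{eq:low}\\
h(t)&\le h(0)+C\int_0^t\bigl(\norm{U(\tau)}_s+h(\tau)^2\bigr)\,d\tau.\label{eq:high}
\end{align}

Suppose that $h\le M\theta$ and $M^2\theta\le1$ on an interval $[0,t_1]$, for some constant $M$. On that interval \eqref{eq:low} gives
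\begin{equation}\label{eq:close}
\norm{U(t)-e^{tL}V}_s\le CM^2\theta(t)^2\le C\theta(t).
\end{equation}
Hence $\norm U_s\le C\theta$, by Lemma~\ref{lem:growth}. Also $h^2\le M^2\theta^2\le\theta$. Now \eqref{eq:high} gives $h\le C_0\theta$ on $[0,t_1]$, where $C_0\ge1$ depends only on $k$ and $s$, and not on $M$. Choose $M=2C_0$ and $\delta_0=M^{-2}$. Since $h(0)=\theta(0)$, continuity shows that $h$ cannot reach $M\theta$ by time $T$. So $U_N$ exists on $[0,T]$ and satisfies $h\le M\theta$ and \eqref{eq:close} there.

Thus $U_N$ is bounded in $X^{s+1}$ and $U_N'$ is bounded in $X^s$, uniformly in $N$ and $t\in[0,T]$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,T];X^s_\sym)$. Since $Q:X^s\to X^{s-1}$ is continuous, the limit satisfies the integrated form of \eqref{eq:pert} and lies in $C^1([0,T];X^{s-1})$. It inherits \eqref{eq:approx} from \eqref{eq:close}.

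Finally, let $Z=U-\widetilde U$ be the difference of two solutions. In the $L^2$ estimate for $Z$, the term $u\cdot\nabla Z$ integrates to zero, and the remaining terms give
\[
\tfrac{d}{dt}\norm Z_0^2\le C\bigl(1+\norm U_3+\norm{\widetilde U}_3\bigr)\norm Z_0^2 .
\]
Uniqueness follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Apply Proposition~\ref{prop:boot} to $V=\epsilon U_*$, and return to the equivalent norm $\norm\cdot_{X^s}$. As long as $\epsilon e^{\Lambda t}\le\delta_1:=\delta_0/\norm{U_*}_{s+1}$, the solution exists and
\[
\norm{U^\epsilon(t)-\epsilon e^{\Lambda t}U_*}_{X^s}\le C_1(\epsilon e^{\Lambda t})^2,
\]
with $C_1$ independent of $\epsilon$ and $t$. Take $\delta=\min\{\delta_1,1/(2C_1)\}$. For $0\le t\le T_\epsilon$ we have $\epsilon e^{\Lambda t}\le\delta$, and therefore
\[
\tfrac12\,\epsilon e^{\Lambda t}\le\norm{U^\epsilon(t)}_{X^s}\le\tfrac32\,\epsilon e^{\Lambda t}.
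\]
Since $\epsilon e^{\Lambda T_\epsilon}=\delta$, the theorem follows.
\end{proof}

\section{The spectrum: proof of Theorem \ref{thm:spectrum}}

By \eqref{eq:comm} and Rellich's theorem, $L$ is a compact perturbation of the skew-adjoint operator $J^{-s}SJ^s$, both on $X^s$ and on $X^s_\sym$.

\paragraph{Unstable spectrum.}
By the Fredholm alternative, every spectral point $z$ with $\re z>0$ is an eigenvalue. By \eqref{eq:eig}, $z^2$ is then an eigenvalue of $\cH$. So $z^2$ is real, and $z>0$. Lemma~\ref{lem:H} and \eqref{eq:eig} now give smoothness and the stated counts. Indeed, $A$ is negative on $e^{i(mx+ny)}$ exactly when $m^2+n^2<k^2$, and the symmetric count was made after that lemma.

For semisimplicity, suppose that $LU_0=zU_0$ and $(L-z)U_1=U_0$. Then $(L^2-z^2)U_1=2zU_0$, whose velocity component is $(\cH-z^2)u_1=2zu_0$. Pairing with $u_0\in\ker(\cH-z^2)$ gives $u_0=0$. Hence $U_0=0$ by \eqref{eq:eig}.

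\paragraph{Essential spectrum.}
Compact perturbations preserve the Fredholm property, so we may replace $L$ by $S$ on $X^0$. This operator is skew-adjoint and has norm at most $k\sqrt\kappa$. Its spectrum therefore lies in $i[-k\sqrt\kappa,k\sqrt\kappa]$.

Conversely, write a point of this interval as $z=ik\sqrt\kappa\cos kx_0$. For smooth $\chi(x)$ with $\norm\chi_{L^2}=1$, put $f_n=\chi(x)e^{iny}$. In $L^2$, the field $(f_n,0)$ is within $O(1/n)$ of $\nabla^\perp(if_n/n)$, so $\PP(f_n,0)=(f_n,0)+O(1/n)$. The same holds with $\chi\cos kx$ in place of $\chi$. Hence $U_n=(\PP(f_n,0),\,i\sqrt\kappa f_n)$ satisfies
\[
SU_n=ik\sqrt\kappa\cos(kx)\,U_n+O(1/n)\quad\text{in }L^2 .
\]
Shrink the support of $\chi$ to $x_0$ and let $n$ increase sufficiently fast. After normalization we obtain an orthonormal sequence on which $S-z$ tends to zero. So $S-z$ is not Fredholm. \qed

\medskip
To match the notation of \cite{Choi}, note that the operator $K_{k,n}$ used there equals
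\[
\kappa(nk)^{-2}(GG^*)^{1/2}A(GG^*)^{1/2}
\]
on the mode $e^{iny}$, $n\neq0$. By the polar decomposition of $G$, the restriction of $\cH$ to this mode is unitarily equivalent to $-n^2k^2K_{k,n}$. The two lists of growth rates are therefore the same.

\begin{thebibliography}{99}

\bibitem{BGS} C.~Bardos, Y.~Guo and W.~Strauss, \emph{Stable and unstable ideal plane flows}, Chinese Ann. Math. Ser. B 23 (2002), 149--164.

\bibitem{BCGH} L.~Boubendir, P.~Constantin, H.~Grayer II and Z.~Hu, \emph{Reconnection in 2D inertial magnetohydrodynamics}, arXiv:2610.23494 (2026).

\bibitem{CCDV} G.~Cao-Labora, M.~Colombo, M.~Dolce and P.~Ventura, \emph{Instability of two-dimensional Taylor--Green vortices}, arXiv:2601.23040 (2026).

\bibitem{Choi} H.~Choi, \emph{Linear and nonlinear instability in two-dimensional inertial magnetohydrodynamics}, arXiv:2609.14366 (2026).

\bibitem{CH} P.~Constantin and Z.~Hu, \emph{Electric inertia and ideal magnetic reconnection in 2D}, arXiv:2604.15568 (2026).

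\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{GHS} Y.~Guo, C.~Hallstrom and D.~Spirn, \emph{Dynamics near unstable, interfacial fluids}, Comm. Math. Phys. 270 (2007), 635--689.

\bibitem{GS} Y.~Guo and W.~Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995), 861--894.

\bibitem{Hirota} M.~Hirota, P.~J.~Morrison, Y.~Ishii, M.~Yagi and N.~Aiba, \emph{Nonlinear variational method for predicting fast collisionless magnetic reconnection}, arXiv:1301.3196 (2013).

\bibitem{HG} H.~J.~Hwang and Y.~Guo, \emph{On the dynamical Rayleigh--Taylor instability}, Arch. Ration. Mech. Anal. 167 (2003), 235--253.

\bibitem{LV} Y.~Latushkin and S.~Vasudevan, \emph{Eigenvalues of the linearized 2D Euler equations via Birman--Schwinger and Lin's operators}, arXiv:1802.01813 (2018).

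\bibitem{Lin03} Z.~Lin, \emph{Instability of some ideal plane flows}, SIAM J. Math. Anal. 35 (2003), 318--356.

\bibitem{Lin04} Z.~Lin, \emph{Some stability and instability criteria for ideal plane flows}, Comm. Math. Phys. 246 (2004), 87--112.

\bibitem{MS} L.~D.~Meshalkin and Ya.~G.~Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.

\end{thebibliography}

\end{document}
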